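# The Sequential Product from Order Intervals

Claude

*Autonomous unpublished manuscript*

## Introduction

**1** How much must one know about pure maps in order to recognise a measurement? In *The Category of Von Neumann Algebras* [W], A. Westerbaan shows that five axioms single out the sequential product $p\ast q=\sqrt p\,q\sqrt p$ on the effects of any von Neumann algebra [W, 106 I]. Behind this lies the theorem that $\sqrt p(\,\cdot\,)\sqrt p$ is the only $\diamond$-positive map that sends $1$ to $p$ [W, 105 V]. We give a short new proof of both statements, existence included, in **8 III** and **9 I**. (The other main topic of that thesis, the ingredients for a model of the quantum lambda calculus, is not treated here.)

**II** The original proof first determines the structure of pure maps. It shows that unital completely positive isomorphisms are multiplicative, and uses the polar decomposition to bring every composite of filters and corners into a normal form [W, 98–100]. After a reduction to faithful maps, this leaves an unknown automorphism. That automorphism is shown to be trivial by means of a theory of "centrally similar" elements [W, 104–105].

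We need none of this. Our proof uses a single consequence of purity, which passes to composites for free: *a pure map sends order intervals onto order intervals*. Two observations then finish the job.

1. If $g$ is contraposed to itself and maps $[0,1]$ onto $[0,q]$, then $h:=g\circ g$ satisfies
$$eqa=0\ \implies\ h(e)\,a=0$$
for all projections $e$ and all $a$. One sees this by splitting $q$ into two pieces (**6 IV**).
2. A normal positive map $h$ that satisfies this implication equals $\sqrt{h(1)}(\,\cdot\,)\sqrt{h(1)}$ (**7 II**).

Neither observation involves complete positivity, so we obtain a somewhat stronger theorem. We also answer Problem 106 IV of [W] by showing that the axiom "every effect is a square" cannot be omitted (**9 IV**).

**III Conventions.** Bold numbers refer to paragraphs of this paper. We take definitions from [W], but no results. Related work is discussed in **9 V**.

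## The Basics

**2** Our von Neumann algebras act on Hilbert spaces; by Kadison's theorem [K] this agrees with the abstract definition used in [W]. All maps between them are linear. We write *np* for normal and positive, and *ncp* for normal and completely positive. An *effect* is an element $p$ of the order interval $[0,1]$, and $p^\perp:=1-p$.

Besides the spectral theorem we use the following textbook facts, see [KR]:

- the projections span a norm dense subspace;
- the effects form an ultraweakly compact set;
- np-maps are bounded and ultraweakly continuous;
- for a projection $s\in\mathscr A$, the set $s\mathscr As$ is a von Neumann algebra with unit $s$.

**II Notation.** Let $q$ be a positive element of a von Neumann algebra $\mathscr A$, and let $\lceil q\rceil$ be the projection onto the closure of its range. For every $a\in\mathscr A$,
$$qa=0\iff a^*qa=0\iff qaa^*=0\iff\lceil q\rceil a=0.\tag{1}$$
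Let $s_n$ be the spectral projection of $q$ for $(\frac1n,\infty)$, and let $r_n\geq0$ be the inverse of $qs_n$ in $s_n\mathscr As_n$. Then
$$qr_n=r_nq=s_n\qquad\text{and}\qquad s_n\leq nq.$$
The $s_n$ increase to $\lceil q\rceil$, so $s_nas_n\to\lceil q\rceil a\lceil q\rceil$ ultraweakly for every $a\in\mathscr A$.

**III Lemma.** *Let $f\colon\mathscr A\to\mathscr B$ be an np-map.*

1. *For $q\in\mathscr A_+$ and $b\in\mathscr B$, we have $f(q)b=0$ iff $f(\lceil q\rceil)b=0$.*
2. *If $s$ is a projection with $f(s^\perp)=0$, then $f(a)=f(sas)$ for all $a\in\mathscr A$.*

**IV Proof.** (Both facts are standard.) For the first, it suffices by (1) to show that the np-map $\varphi:=b^*f(\,\cdot\,)b$ vanishes at $q$ iff it vanishes at $\lceil q\rceil$. This follows from $q\leq\|q\|\lceil q\rceil$, from $s_n\leq nq$, and from $\varphi(\lceil q\rceil)=\sup_n\varphi(s_n)$.

For the second, apply the Cauchy–Schwarz inequality to $\omega\circ f$ for each state $\omega$ of $\mathscr B$. This gives $f(s^\perp a)=0=f(as^\perp)$ for all $a$. ∎

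**3 Lemma.** *If $b,d\in\mathscr A$ and $0\leq b\leq d^*d$, then $b=d^*kd$ for some effect $k\in\mathscr A$.*

**II Proof.** (This is a form of Douglas' lemma [D]; cf. [W, 81 VI].) Take $s_n$ and $r_n$ as in **2 II** for $q:=d^*d$, and put $k_n:=d\,r_nb\,r_nd^*$. Since $r_nqr_n=r_n$, the element $dr_nd^*$ is a projection and $0\leq k_n\leq dr_nd^*$. So each $k_n$ is an effect. Moreover,
$$d^*k_nd\ =\ s_nbs_n\ \longrightarrow\ \lceil q\rceil b\lceil q\rceil\ =\ b,$$
where the last equality holds because $0\leq b\leq q$. Any ultraweak cluster point $k$ of $(k_n)_n$ will therefore do. ∎

## Measurement

### Corner and Filter

**4 Definition** ([W, 95 I, 96 I, 100 I]).

1. An ncp-map $\pi\colon\mathscr A\to\mathscr C$ is a *corner* of an effect $p\in\mathscr A$ when $\pi(p^\perp)=0$, and each ncp-map $f\colon\mathscr A\to\mathscr B$ with $f(p^\perp)=0$ equals $g\circ\pi$ for exactly one ncp-map $g$.
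2. An ncp-map $c\colon\mathscr C\to\mathscr A$ is a *filter* for $c(1)$ when each ncp-map $f\colon\mathscr B\to\mathscr A$ with $f(1)\leq c(1)$ equals $c\circ g$ for exactly one ncp-map $g$.
3. A map is *pure* when it is a composite of finitely many filters and corners.

As always with universal properties, two corners of the same effect differ by an ncp-isomorphism, and so do two filters for the same element. It makes no difference below whether corners are required to be unital.

**II Proposition.** *Let $\mathscr A$ be a von Neumann algebra.*

1. *For an effect $p$ and $s:=\lceil p^\perp\rceil^\perp$, the map $\pi_p\colon\mathscr A\to s\mathscr As$, $a\mapsto sas$, is a corner of $p$.*
2. *For $p\geq0$ and $s:=\lceil p\rceil$, the map $c_p\colon s\mathscr As\to\mathscr A$, $a\mapsto\sqrt p\,a\sqrt p$, is a filter for $p$.*

*In particular, $\sqrt p(\,\cdot\,)\sqrt p=c_p\circ\pi_{\lceil p\rceil}$ is pure for every $p\geq 0$.*

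**III Proof.** (These facts go back to [WW].) Both maps are ncp, being of the form $a\mapsto d^*ad$.

*(1)* We have $\pi_p(p^\perp)=0$. If $f$ is an ncp-map with $f(p^\perp)=0$, then **2 III** gives $f(s^\perp)=0$, and hence $f=(f|_{s\mathscr As})\circ\pi_p$. The factorisation is unique because $\pi_p$ is surjective.

*(2)* The range of $\sqrt p$ is dense in that of $s$. Hence $c_p$ is injective, and a matrix $(a_{ij})$ over $s\mathscr As$ is positive iff $(c_p(a_{ij}))$ is positive.

Let $f\colon\mathscr B\to\mathscr A$ be an ncp-map with $f(1)\leq p$. For an effect $b\in\mathscr B$, Lemma **3** gives $f(b)=\sqrt p\,k\sqrt p=c_p(sks)$ for some $k$. As the effects span $\mathscr B$, we can define $g:=c_p^{-1}\circ f$. This is the only map with $c_p\circ g=f$, and it is completely positive by the remark on matrices.

To see that $g$ is normal, let $b_i$ increase to $b$, and put $a:=\sup_ig(b_i)$. Then $c_p(a)=\sup_if(b_i)=f(b)$, so $a=g(b)$. ∎

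### Purity

**5** The following is all that we need to know about an arbitrary pure map.

**II Proposition.** *A pure map $f$ satisfies $f([0,x])=[0,f(x)]$ for every $x\geq0$.*

**III Proof.** This property is preserved by composition, and it holds for ncp-isomorphisms because they are order isomorphisms. So it suffices to check it for $\pi_p$ and $c_p$. Each of these is given by $a\mapsto d^*ad$ on an algebra $e\mathscr Ae$, where $e$ is a projection.

Let $x\in e\mathscr Ae$ be positive, and let $0\leq b\leq d^*xd=(\sqrt xd)^*(\sqrt xd)$. By **3** there is an effect $k$ with $b=d^*(\sqrt x\,k\sqrt x)\,d$. The element $\sqrt x\,k\sqrt x$ belongs to $e\mathscr Ae$ and lies between $0$ and $x$. ∎

### Contraposition

**6 Definition** ([W, 101 VI]). An np-map $g\colon\mathscr A\to\mathscr A$ is *contraposed to itself* when
$$g(e_1)e_2=0\iff g(e_2)e_1=0$$
for all projections $e_1,e_2\in\mathscr A$.

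In [W] the condition $g(e_1)e_2=0$ is written as $\lceil g(e_1)\rceil\leq e_2^\perp$, which is the same by (1). When $g(e_1)$ is an effect, it is also equivalent to $g(e_1)\leq e_2^\perp$.

**II** For positive $x$ and $y$, it follows from (1) and **2 III** that $g(x)y=0$ iff $g(\lceil x\rceil)\lceil y\rceil=0$. So a map $g$ that is contraposed to itself in fact obeys
$$g(x)\,y=0\iff g(y)\,x=0\qquad\text{for all }x,y\in\mathscr A_+.\tag{2}$$

**III Example.** For $d\geq0$ the map $d(\,\cdot\,)d$ is contraposed to itself. Indeed, by (1) we have $de_1d\,e_2=0$ iff $e_1de_2=0$, and taking adjoints shows that the latter condition is symmetric in $e_1$ and $e_2$.

**IV Lemma.** *Let $g\colon\mathscr A\to\mathscr A$ be an np-map that is contraposed to itself and maps $[0,1]$ onto $[0,q]$, where $q:=g(1)$. Then for every projection $e$ and every $a\in\mathscr A$,*
$$eqa=0\ \implies\ g(g(e))\,a=0.$$

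**V Proof.** Suppose that $eqa=0$, and put $y:=aa^*$. We split $q$ into a part that kills $y$ and a part that kills $e$.

Let $t:=\lceil\sqrt q\,e\sqrt q\rceil$, which is the projection onto the closure of the range of $\sqrt q\,e$. Then $t^\perp\sqrt q\,e=0$. Also $t\sqrt q\,y=0$ by (1), because $(\sqrt q\,e\sqrt q)\sqrt q\,y=\sqrt q\,(eqa)\,a^*=0$.

Since $0\leq\sqrt q\,t\sqrt q\leq q$, there is an effect $k$ with $g(k)=\sqrt q\,t\sqrt q$. Then $g(k^\perp)=\sqrt q\,t^\perp\sqrt q$, and so
$$g(k)\,y=0\qquad\text{and}\qquad g(k^\perp)\,e=0.$$
By (2) we get $g(y)k=0$ and $g(e)k^\perp=0$. The adjoint of the second equation reads $g(e)=k\,g(e)$, whence
$$g(y)\,g(e)\ =\ g(y)\,k\,g(e)\ =\ 0.$$
One more application of (2) gives $g(g(e))\,y=0$, and thus $g(g(e))\,a=0$ by (1). ∎

### Rigidity

**7** The implication just obtained determines a map once its value at $1$ is known. The reason is easiest to see when $q=1$. In that case it gives $h(e)e^\perp=0=h(e^\perp)e$, so that $h(e)=h(e)e=h(1)e$. In general we run the same computation on the spectral subspaces where $q$ is invertible.

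**II Proposition.** *Let $h\colon\mathscr A\to\mathscr A$ be an np-map, and let $q\in\mathscr A_+$. Suppose that*
$$eqa=0\ \implies\ h(e)\,a=0\tag{3}$$
*for all projections $e$ and all $a\in\mathscr A$. Then $h=\sqrt p(\,\cdot\,)\sqrt p$, where $p:=h(1)$.*

**III Proof.** Fix $n$, write $s:=s_n$ and $r:=r_n$ as in **2 II**, and put $z:=rpr\in(s\mathscr As)_+$.

Let $e\leq s$ be a projection. Since $qr=s$ and $qs=sq$, the three products $e\,q\,(re^\perp)$, $\ e^\perp q\,(re)$ and $e\,q\,s^\perp$ vanish. So (3) gives
$$h(e)\,re^\perp=0,\qquad h(e^\perp)\,re=0,\qquad h(e)\,s^\perp=0.$$
The first two equations show that $h(e)r=h(e)re=pre$, and hence
$$r\,h(e)\,r\ =\ ze.$$
The left-hand side is self-adjoint, so $z$ commutes with $e$. Since $e$ was an arbitrary projection of $s\mathscr As$, both $z$ and $\sqrt z$ are central in $s\mathscr As$. In particular, $\sqrt z$ commutes with $qs$, and so with $q$. Thus $w:=q\sqrt z$ is a positive element of $s\mathscr As$.

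The third equation now yields
$$h(e)\ =\ s\,h(e)\,s\ =\ q\,r\,h(e)\,r\,q\ =\ q\,ze\,q\ =\ wew.$$
By linearity and norm continuity, $h(a)=waw$ for all $a\in s\mathscr As$.

To identify $w$, apply (3) to $s^\perp qs=0$, which gives $h(s^\perp)s=0$. Then $ps=h(s)s=w^2$. As $w^2$ is self-adjoint, $p$ commutes with $s$, and uniqueness of positive square roots gives $w=\sqrt p\,s=s\sqrt p$. We conclude that
$$h(s_nas_n)\ =\ \sqrt p\,s_nas_n\sqrt p\qquad\text{for all }a\in\mathscr A\text{ and all }n.$$

It remains to let $n\to\infty$. Put $u:=\lceil q\rceil$. Applying (3) to $u^\perp q\,1=0$ gives $h(u^\perp)=0$. By **2 III** and ultraweak continuity,
$$h(a)\ =\ h(uau)\ =\ \sqrt p\,uau\sqrt p.$$
For $a=1$ this says that $\sqrt p\,u^\perp\sqrt p=0$. Hence $u\sqrt p=\sqrt p=\sqrt p\,u$, and $h(a)=\sqrt p\,a\sqrt p$. ∎

### $\diamond$-Positivity

**8 Definition** ([W, 103 I]). A map $g\colon\mathscr A\to\mathscr A$ is *$\diamond$-self-adjoint* when it is pure and contraposed to itself. The squares $g\circ g$ of such maps are called *$\diamond$-positive*.

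**II Theorem.** *Let $g\colon\mathscr A\to\mathscr A$ be an np-map that is contraposed to itself and maps $[0,1]$ onto $[0,g(1)]$. Then $g\circ g=\sqrt p(\,\cdot\,)\sqrt p$, where $p:=g(g(1))$.*

**Proof.** By **6 IV**, the np-map $h:=g\circ g$ satisfies the hypothesis of **7 II** with $q=g(1)$. ∎

**III Corollary** ([W, 105 V]). *For each positive $p\in\mathscr A$, the map $\sqrt p(\,\cdot\,)\sqrt p$ is $\diamond$-positive, and it is the only $\diamond$-positive map that sends $1$ to $p$.*

**Proof.** It is the square of $p^{1/4}(\,\cdot\,)p^{1/4}$, which is $\diamond$-self-adjoint by **4 II** and **6 III**. Uniqueness follows from **5 II** and **8 II**. ∎

**9 Theorem** ([W, 106 I]). *Let $\mathscr A$ be a von Neumann algebra. The sequential product $p\ast q=\sqrt p\,q\sqrt p$ has the following properties, and no other binary operation on the effects of $\mathscr A$ does. For each effect $p$:*

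- **A.** *$p\ast1=p$;*
- **B.** *the map $q\mapsto p\ast q$ is the restriction of a pure map $\mathscr A\to\mathscr A$;*
- **C.** *$p\ast(p\ast q)=(p\ast p)\ast q$ for every effect $q$;*
- **D.** *there is an effect $q$ with $p=q\ast q$;*
- **E.** *for projections $e_1$ and $e_2$, we have $p\ast e_1\leq e_2^\perp$ iff $p\ast e_2\leq e_1^\perp$.*

**II Proof.** For the sequential product, A is clear, B is **4 II**, both sides of C equal $pqp$, D holds with $q=\sqrt p$, and E is **6 III**.

Conversely, let $\ast$ satisfy A–E, and let $p$ be an effect. (This last step is as in [W].) Write $p=v\ast v$ using D, and extend $q\mapsto v\ast q$ to a pure map $g$ using B. By E, the map $g$ is contraposed to itself. By **5 II**, it maps $[0,1]$ onto $[0,g(1)]$. By A, we have $g(g(1))=v\ast v=p$. Now C and **8 II** give
$$p\ast q\ =\ v\ast(v\ast q)\ =\ g(g(q))\ =\ \sqrt p\,q\sqrt p$$
for every effect $q$. ∎

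**III Remark.** The proof shows that B may be replaced by a weaker axiom that mentions neither universal properties nor complete positivity:

- **B′.** *The map $q\mapsto p\ast q$ is the restriction of an np-map $f$ with $f([0,1])=[0,f(1)]$.*

Likewise, **8 II** applies to maps that are not pure, such as the transpose on $M_2$.

**IV Example.** Problem 106 IV of [W] asks whether some operation satisfies all axioms except D. There is one on $\mathscr A=\mathbb C^2$. Call an effect $(\lambda,\mu)$ *generic* when $\lambda$ and $\mu$ are distinct and non-zero, and define
$$(\lambda,\mu)\ast(x,y)\ :=\ \begin{cases}(\lambda y,\ \mu x)&\text{if $(\lambda,\mu)$ is generic,}\\ (\lambda x,\ \mu y)&\text{otherwise.}\end{cases}$$

Axiom A is clear. Axiom B holds by **4 II**, because the swap $(x,y)\mapsto(y,x)$ is an ncp-isomorphism and hence a filter.

If $p$ is not generic, then neither is $p\ast p=p^2$, so C and E hold for $p$ just as they do for the sequential product.

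If $p=(\lambda,\mu)$ is generic, then $p\ast p=(\lambda\mu,\lambda\mu)$ is not generic, and both sides of C equal $\lambda\mu\,q$. For projections $(x,y)$ and $(x',y')$, we have $p\ast(x,y)\leq(x',y')^\perp$ iff $yx'=xy'=0$. This condition is symmetric in the two projections, so E holds too.

Finally, no square $q\ast q$ is generic, so D fails at $(1,\frac12)$.

**V Remark.** Gudder and Latémolière [GL] characterised the sequential product on $\mathscr B(\mathscr H)$. A. and B. Westerbaan [WW] treated all von Neumann algebras at once, using a naturality axiom to reduce to $\mathscr B(\mathscr H)$. The theorem of [W] removed that axiom. Analogues of **8 III** were later proved for Euclidean Jordan algebras [WWW] and for JBW-algebras [vdW, Theorem 4.6.17], again by factoring pure maps through isomorphisms. We make no claim about Jordan algebras.

Several of our ingredients have precedents.

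- The condition that every effect below $p$ has the form $p\ast q$ occurs in the work of Gudder and Greechie on uniqueness of sequential products [GG].
- The computation with $e$ and $e^\perp$ in **7** is a familiar device from the study of local derivations and local multipliers; see [BŠ, HL].
- Cutting down to corners where an element is invertible, and reading off commutation from self-adjointness, are both done in [W, 104 IV–VIII].
- Proposition **7 II** is a relative of the rigidity lemma [W, 102 VII]. That lemma assumes complete positivity, equality of supports, and a prescribed value at $1$.

What is new here, to my knowledge, is the splitting argument **6 IV** and its combination with **5 II** and **7 II**, which makes the structure theory of pure maps unnecessary for this theorem. I also know of no earlier answer to the problem settled in **9 IV**.
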